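\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref,enumerate}
\usepackage[ruled]{algorithm2e}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{remark}[thm]{Remark}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\Kb{{\overline{\mathbb K}}}
\def\cA{{\mathcal A}}
\def\cH{{\mathcal H}}
\def\cS{{\mathcal S}}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\bc{{\mathbf c}}
\def\be{{\mathbf e}}
\def\bu{{\mathbf u}}
\def\bv{{\mathbf v}}
\def\bw{{\mathbf w}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\D{{\partial}}
\def\poly{\mathsf{poly}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title{Testing Equivalence of Polynomials under Shifts\\ in Every Characteristic and in Few Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
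\maketitle

\begin{abstract}
Given black boxes for $n$-variate polynomials $f,g$ of degree at most $d$, the shift equivalence problem asks for a vector $\ba$ with $f(\bx+\ba)\equiv g(\bx)$. Dvir, Oliveira and Shpilka reduced it to Polynomial Identity Testing (PIT) when the characteristic $p$ is zero or exceeds $d$. Their algorithm has $d$ sequential stages.

We remove the assumption on the characteristic. Over any field, we deterministically reduce to PIT the task of describing all shifts by additive equations. This gives a randomized polynomial time algorithm over every finite field and every algebraically closed field.

We also determine how sequential the problem is. When $p=0$ or $p>d$, we solve it in $O(\log d)$ rounds of queries and polylogarithmic arithmetic depth. Over any finite field, $O(\log d+\frac dp\log p)$ rounds suffice, and $\Omega(\log d+\frac{d}{p\log^2 d})$ rounds are necessary for algorithms making polynomially many queries in $n=d$ variables. So the right number of rounds is $\Theta(\log d)$ in large characteristic, and nearly linear in $d$ over $\F_2$.
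\end{abstract}

\section{Introduction}

The input to \emph{Shift Equivalence Testing} (SET) is a pair $f,g\in\F[x_1,\ldots,x_n]$ of polynomials of degree at most $d$. The goal is to find $\ba\in\F^n$ for which $f(\bx+\ba)\equiv g(\bx)$ holds as a formal identity, or to report that there is none. We call such an $\ba$ a \emph{shift}. Throughout, $p\ge0$ is the characteristic of $\F$.

Grigoriev \cite{Gri97} studied SET for polynomials given by the list of all their coefficients. Dvir, Oliveira and Shpilka \cite{DOS14} showed that black-box access is enough when $p=0$ or $p>d$. Their algorithm runs in time $\poly(n,d)$ and needs randomness only for identity tests. Since the case $g\equiv0$ of SET is PIT, the two problems are equivalent over such fields.

This theorem has two limitations. The first is the characteristic. The proof uses Taylor's formula, and the fact that $f$ is invariant under $\bv$ exactly when its derivative in direction $\bv$ vanishes. Both fail for $p\le d$. The polynomial $x^p$ has zero derivative and no nonzero invariant shift, while $x^p-x$ has nonzero derivative and is invariant under $\F_p$. The second limitation is that the algorithm treats the homogeneous components one after another, and the queries of each stage depend on the previous stage.

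We remove the first limitation. The second can also be removed in large characteristic, but we prove that in small characteristic it is inherent to the black-box problem.

\subsection{Hitting Sets and Rounds of Queries}\label{sec:model}

A set $\cH$ of points \emph{hits} a polynomial $h$ if $h\equiv 0$ or $h$ is nonzero somewhere on $\cH$. Deterministic black-box PIT for a class amounts to constructing one set that hits the whole class. The \emph{leading form} of $h$ is its nonzero homogeneous component of highest degree (or $0$ if $h\equiv0$).

As in \cite{DOS14}, queries may be made in an extension $\K$ of $\F$. We assume $|\K|\ge 2d$. If $0<p\le d$, we also assume that $\K$ is perfect, that $p$-th roots can be taken, and that we are given $\omega\in\K$ whose degree over $\F_p$ is at least $2nd$ (possibly infinite). We take $\K=\F$ whenever these conditions allow it. For finite $\F$ an extension of polynomial degree suffices, and one is needed only if $p\le 2d$, when it can be built in deterministic polynomial time \cite{Sho90}. Over infinite fields we count field operations, and over finite fields our bounds also hold for bit operations, with a factor $\poly(\log|\F|)$.

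A \emph{round} is a batch of queries that are all chosen before any of them is answered. When $\F$ is finite, the \emph{cost} of querying a point is the degree over $\F$ of the field generated by its coordinates.

\subsection{Formal statement of our results}

A polynomial $\Lambda$ is \emph{additive} if $\Lambda(\bx+\by)\equiv\Lambda(\bx)+\Lambda(\by)$. In characteristic $p>0$ these are the linear combinations of the monomials $x_j^{p^r}$, and in characteristic zero they are the linear forms. An \emph{additive equation} has the form $\Lambda(\ba)=c$. Let $\cS_{f,g}$ be the set of all shifts with coordinates in the algebraic closure $\Kb$.

\begin{thm}[Main theorem]\label{thm:main}
Let $\F$ be any field and let $f,g\in\F[\bx]$ have degree at most $d$. Suppose that $\cH\subseteq\K^n$ hits
\begin{enumerate}[(a)]
\item the leading form of $f(\bx+\bv)-f(\bx)$, for every $\bv\in\Kb^n$, and
\item the polynomial $f(\bx+\ba)-g(\bx)$, for every $\ba\in\Kb^n$.
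\end{enumerate}
Given $\cH$ and black boxes for $f$ and $g$, a deterministic algorithm decides in time $\poly(n,d,|\cH|)$ whether $\cS_{f,g}$ is empty. If it is not, the algorithm outputs at most $n$ additive equations of degree at most $d$ whose solution set is $\cS_{f,g}$. Moreover:
\begin{itemize}
\item If $\F$ is finite, or $p=0$, or $p>d$, the algorithm finds a shift in $\F^n$ whenever there is one. For this task, (b) can be replaced by any PIT algorithm for $f(\bx)-g(\bx-\ba)$, $\ba\in\F^n$.
\item With randomness, $\cH$ is not needed. For arbitrary $f,g$, the running time is then $\poly(n,d,\log(1/\veps))$ with error probability $\veps$.
\item For circuits of polynomial degree, a deterministic polynomial time white-box PIT algorithm over $\K$ can be used instead of $\cH$.
\end{itemize}
\end{thm}

When $p=0$ or $p>d$, each polynomial in (a) is a directional derivative of a homogeneous component of $f$ (Observation~\ref{obs:taylor}). So hypothesis (a) is the form that the closure assumptions of \cite{DOS14} take in arbitrary characteristic.

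\begin{remark}
For any other field, the theorem reduces SET to solving additive equations in $\F^n$. This step cannot be avoided. The system $\Lambda_i(\ba)=c_i$ has a solution in $\F^n$ if and only if $\sum_i y_i(\Lambda_i(\bx)+c_i)$ is a shift of $\sum_i y_i\Lambda_i(\bx)$, as one sees by comparing the coefficients of the $y_i$.
\end{remark}

Our second result reduces the number of stages.

\begin{thm}[SET in few rounds]\label{thm:upper}
There is a randomized polynomial time black-box algorithm for SET that uses
\begin{enumerate}
\item $O(\log d)$ rounds, if $p=0$ or $p>d$;
\item $O(\log d+\frac dp\log p)$ rounds, if $\F$ is finite.
\end{enumerate}
The computation between two consecutive rounds has polylogarithmic arithmetic depth.
\end{thm}

Circuits of polynomial size and formal degree can be evaluated in polylogarithmic depth \cite{MRK88}. Hence SET for such circuits is in arithmetic $\mathsf{RNC}$ when $p=0$ or $p>d$. It is natural to ask for the same in every characteristic, or for a constant number of rounds. Our third result rules out both in the black-box model.

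\begin{thm}[Lower bound]\label{thm:lower}
Fix an integer $C\ge1$, let $d$ be sufficiently large, and let $n\ge d$. Over any finite field $\F$, a randomized black-box algorithm that decides SET with probability $2/3$, using queries of total cost at most $d^C$, needs
\[\Omega\Big(\log d+\frac{d}{p\log^2 d}\Big)\]
rounds. The implied constant depends only on $C$.
\end{thm}

For $n=d$ and $\log|\F|\le\poly(d)$, Theorems~\ref{thm:upper} and~\ref{thm:lower} match up to a constant factor when $p>d$, and up to a factor $O(\log^3d)$ for every $p$.

\subsection{Overview of the proofs}

\paragraph{Every characteristic.} As in \cite{DOS14}, we match homogeneous components from the top down. The vectors that match all degrees above $k$ form a coset of a group $G$. On this coset, the degree $k$ part of $f(\bx+\ba)$ is a constant plus an additive function of $\ba$. The difficulty is to compute this function, because the points of $G$ may lie in extensions of exponential degree. If $G$ is defined by additive polynomials $L=(L_1,\ldots,L_m)$, we show that the function extends to all $\ba$ as $P(L(\ba))+\Lambda(\ba)$ with $\Lambda$ additive. We then separate $\Lambda$ from $P$ by interpolating on curves that $L$ maps to lines.

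\paragraph{Few rounds.} Let $W$ be the space of directions that fix all derivatives of $f$ of order $d/2$. Consider two families: those derivatives, and the first derivatives of $f$ in directions from $W$. Both have degree at most $d/2$. Since $W$ is found from $f$ by linear algebra alone, the two smaller problems can be solved \emph{simultaneously}. On their common solutions, the original problem is linear.

\paragraph{Lower bounds.} Let $S$ be a small set of queries and let $\bv$ be a random vector. We show that some polynomial of very low degree equals $1$ on $S$ and $0$ on $S+\bv$. Multiplying by it, we can alter the input near $S+\bv$ without changing what is seen on $S$. We build inputs with a sequence of secrets, each of which hides the later ones in this way. In general, each secret uses up a constant factor of the degree. In characteristic $p$ we can also sum over the finite group generated by $\bv$, and then each secret uses up only an additive $O(p\log^2 d)$.

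\subsection{Related work}

The closest work is \cite{DOS14}, from which we take the descent through the degrees and the method of solving linear systems of polynomial identities by evaluation. That paper also describes a second randomized algorithm, based on \cite{Kay12}, which lowers the degree by one in each recursive call. Grigoriev \cite{Gri97} has a randomized algorithm over prime fields and a quantum algorithm in characteristic two, both polynomial in the dense representation. Chen, Du and Fang \cite{CDF22} generalize the descent in characteristic zero, for dense inputs. Bl\"aser, Dutta, Dutta and Jindal \cite{BDDJ26} give a deterministic algorithm for sparse inputs that is polynomial in $\log d$, again for $p=0$ or $p>d$. Finding a shift that makes a polynomial sparser is a different and hard problem \cite{CGS22}. We know of no earlier polynomial time algorithm for general black boxes with $p\le d$, and of no earlier study of the number of rounds.

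Several of our tools have classical sources. The arithmetic of additive polynomials goes back to Ore \cite{Ore33}. That translation invariants are generated by additive polynomials underlies the theory of Hironaka's ridge \cite{Gir72}, and \cite{BHM10} computes the ridge from explicit polynomials. Lemma~\ref{lem:structure} is a variant of this fact, and its univariate form appears in \cite{RW22}. Linearizing a group action one layer at a time is standard for explicit matrix groups \cite{Luk92}. In the lower bounds, hiding information with polynomials that vanish on the queries is in the spirit of \cite{AW09}. The proof of Lemma~\ref{lem:sep} is modelled on Ruzsa's covering arguments, and its first step resembles a bound of Nie and Wang \cite{NW15}. Lemma~\ref{lem:hybrid} compares transcripts as in \cite{Pat08}.

\subsection{Organization}

Section~\ref{sec:prelim} collects basic facts. Section~\ref{sec:additive} develops the tools on additive polynomials, and section~\ref{sec:main} uses them to prove Theorem~\ref{thm:main}. Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in sections~\ref{sec:upper} and~\ref{sec:lower}, which do not depend on sections~\ref{sec:additive} and~\ref{sec:main}.

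\section{Preliminaries}\label{sec:prelim}

We write $H^k(h)$ for the homogeneous component of $h$ of degree $k$, and set $\deg 0=-\infty$. We use the commuting operators
\[T_\bv h=h(\bx+\bv),\qquad \Delta_\bv=T_\bv-1,\qquad \D_\bv=\sum_i v_i\frac{\D}{\D x_i}.\]

\subsection{Shifts and derivatives}

The operator $T_\bv$ preserves leading forms, and $\Delta_\bv$ lowers the degree. For $k\ge0$ put
\[G_k=\{\bv\in\Kb^n:\deg\Delta_\bv f<k\},\qquad Z_k=\{\ba\in\Kb^n:\deg(T_\ba f-g)<k\}.\]
Then $G_{d+1}=Z_{d+1}=\Kb^n$ and $Z_0=\cS_{f,g}$. The identity $T_{\ba+\bv}f-T_\ba f=T_\ba\Delta_\bv f$ gives the following.

\begin{obs}\label{obs:coset}
Each $G_k$ is a group, and $Z_k$ is either empty or a coset of $G_k$.
\end{obs}

Taylor's formula gives the next observation.

\begin{obs}\label{obs:taylor}
Let $\deg h\le d$, where $p=0$ or $p>d$. Then $T_\bv h=\sum_{j\le d}\D_\bv^jh/j!$. Hence $\Delta_\bv h$ and $\D_\bv h$ have the same leading form, and one is zero exactly when the other is. Also, if all partial derivatives of $h$ of order $k$ vanish, then $\deg h<k$.
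\end{obs}

\subsection{Interpolation and linear dependencies in the Black-Box setting}

\begin{lem}\label{lem:interp}
Let $\deg h\le d$, over a field with more than $d$ elements. Then $H^k(h)(\bu)$ can be computed from $d+1$ values of $h$. If $p=0$ or $p>d$, then $(\D_\bu^j\D_{\bv_1}\cdots\D_{\bv_r}h)(\bx)$ can be computed from $2^r(d+1)^2$ values of $h$. In both cases one round suffices.
\end{lem}
\begin{proof}
The first quantity is the coefficient of $t^k$ in $h(t\bu)$. The second is $j!$ times the coefficient of $s^jt^r$ in $(\Delta_{t\bv_1}\cdots\Delta_{t\bv_r}h)(\bx+s\bu)$. Now interpolate.
\end{proof}

\begin{lem}\label{lem:sample}
Let $V$ be a space of dimension at most $\ell$ of polynomials, or tuples of polynomials, of degree at most $d$. Choose $O(\ell+\log(1/\veps))$ points with independent uniform coordinates from a set of size at least $2d$. With probability at least $1-\veps$, these points hit every element of $V$.
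\end{lem}
\begin{proof}
Consider the subspace of $V$ that vanishes at the points chosen so far. While it is nonzero, the next point lowers its dimension with probability at least $1/2$, by the Schwartz--Zippel lemma \cite{Sch80,Zip79}. Apply the Chernoff bound.
\end{proof}

In particular, one round of evaluations turns an identity $\sum_i b_iP_i\equiv P_0$ into an equivalent linear system in $\bb$. A solution and a kernel basis of a linear system of size $N$ can be found in arithmetic depth $O(\log^2N)$ over any field \cite{BGH82,Mul87}.

\section{Additive Polynomials and their Kernels}\label{sec:additive}

Put $e=\lfloor\log_pd\rfloor$ if $0<p\le d$, and $e=0$ otherwise. Additive polynomials of degree at most $d$ form a space of dimension $n(e+1)$. If $e=0$ they are just the linear forms. If $e>0$ then $\K$ is perfect. In either case, the leading form of a nonzero additive polynomial $L_i$ of degree $d_i\le d$ equals $\ell_i^{d_i}$ for some linear form $\ell_i$.

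\begin{define}
A system $L_1(\ba)=c_1,\ldots,L_m(\ba)=c_m$ of additive equations over $\K$, of degree at most $d$, is \emph{normal} if $\ell_1,\ldots,\ell_m$ are linearly independent and the linear parts $H^1(L_1),\ldots,H^1(L_m)$ are linearly independent. Its \emph{kernel} is $G=\{\bv\in\Kb^n:L(\bv)=0\}$.
\end{define}

\begin{lem}\label{lem:normal}
Given additive equations of degree at most $d$, we can in polynomial time either find that they have no solution in $\Kb^n$, or find a normal system with the same solutions.
\end{lem}
\begin{proof}
For $e=0$ this is Gaussian elimination, so let $e>0$. Write $A_i=L_i-c_i$. Delete any $A_i$ that is zero, and stop if some $A_i$ is a nonzero constant. If the system is not normal, one of the following steps applies. In both, $j$ maximizes $d_j$ among the indices with $\mu_j\ne0$, and sums are over the indices with $\mu_i\ne0$.
\begin{itemize}
\item If $\sum\mu_i\ell_i=0$ is a nontrivial relation, replace $A_j$ by $\sum(\mu_i^{d_i}A_i)^{d_j/d_i}$. Its component of degree $d_j$ is $(\sum\mu_i\ell_i)^{d_j}=0$.
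\item If $\sum\mu_iH^1(L_i)=0$ is a nontrivial relation, then $\sum\mu_iA_i$ is a $p$-th power. Replace $A_j$ by its $p$-th root.
\end{itemize}
Each step preserves the solution set and lowers the degree of $A_j$, which is a power of $p$. So every equation is replaced at most $e+1$ times.
\end{proof}

Fix a normal system, and change coordinates so that $\ell_i=x_i$ for $i\le m$. A polynomial is \emph{standard} if its degree in $x_i$ is less than $d_i$ for all $i\le m$. Shifts of standard polynomials are standard.

Consider the products $L^\beta\bx^\alpha$ with $\bx^\alpha$ standard. Their leading forms are monomials, and every monomial occurs exactly once. So those of degree at most $d$ are a basis for the polynomials of degree at most $d$. The ideal $(L_1,\ldots,L_m)$ is spanned by the products with $\beta\ne0$, and therefore contains no nonzero standard polynomial. This has two consequences.
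\begin{itemize}
\item The Jacobian of $L$ is a constant matrix of rank $m$, so the ideal is radical over $\Kb$. Thus \emph{a standard polynomial that vanishes on $G$ is zero}.
\item The same basis argument with $L_i-c_i$ in place of $L_i$ shows that $1\notin(L_1-c_1,\ldots,L_m-c_m)$. Thus \emph{a normal system has a solution in $\Kb^n$}.
\end{itemize}

\begin{lem}[Decomposition Lemma]\label{lem:structure}
Let $E\in\K[\bx]$ have degree at most $d$, and suppose that $\Delta_\bv E$ is constant for every $\bv\in G$. Then $E=P(L_1,\ldots,L_m)+\Lambda$, where $P$ and $\Lambda$ have degree at most $d$ and $\Lambda$ is standard and additive.
\end{lem}
\begin{proof}
Write $E=\sum_\beta L^\beta E_\beta$ with each $E_\beta$ standard. For $\bv\in G$ we have $\Delta_\bv E=\sum_\beta L^\beta\Delta_\bv E_\beta$. This expansion is unique, so $\Delta_\bv E_\beta=0$ for $\beta\ne0$, and $\Delta_\bv E_0$ is constant.

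For $\beta\ne0$, the standard polynomial $E_\beta-E_\beta(0)$ therefore vanishes on $G$, and so $E_\beta$ is constant. Let $\Lambda=E_0-E_0(0)$. The polynomial $\Lambda(\bx+\by)-\Lambda(\bx)-\Lambda(\by)$ is standard in $\by$ and vanishes for all $\by\in G$. Hence it is zero, and $\Lambda$ is additive.
\end{proof}

We now compute $\Lambda$ without using any point of $G$.

\begin{lem}[Linearization Lemma]\label{lem:linearize}
Let $L(\ba)=\bc$ be a normal system with solution set $Z\subseteq\Kb^n$, and let $E$ be as in Lemma~\ref{lem:structure}. From a black box for $E$, we can compute in time $\poly(n,d)$ an additive $\Lambda$ of degree at most $d$ and $\gamma\in\K$ such that $E=\Lambda+\gamma$ on $Z$. The query points depend only on the system, and $(\Lambda,\gamma)$ is obtained from the answers by a linear map that depends only on the system.
\end{lem}
\begin{proof}
If $e=0$, then $Z$ is an affine subspace defined over $\K$, and $E$ is affine on it by Lemma~\ref{lem:structure}. It suffices to evaluate $E$ on an affine basis. So let $e>0$, and write $E=P(L)+\Lambda$ as in that lemma. We must find $\Lambda$ and $\gamma=P(\bc)$.

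\emph{Step 1: curves.} Let $\tilde L=(L_1,\ldots,L_m,x_{m+1},\ldots,x_n)$. Its leading forms are powers of all $n$ variables, so it has finitely many zeros. Given $\by\in\K^n$, we look for univariate additive polynomials $\phi=(\phi^{(1)},\ldots,\phi^{(n)})$ and $\delta\ne0$ with
\begin{equation}\label{eq:curve}
\tilde L(\phi(s))\equiv\delta(s)\,\by .
\end{equation}
Write each of these $n+1$ polynomials as $\sum_{r=0}^{ne}(\xi_rs)^{p^r}$ with unknown $\xi_r$. In the coefficient of $s^{p^w}$ in \eqref{eq:curve}, every unknown appears to the power $p^w$. Taking $p^w$-th roots gives $n(ne+e+1)$ homogeneous linear equations in $(n+1)(ne+1)$ unknowns. There is one more unknown than equations, so we can find a nonzero solution. It has $\delta\neq0$, since otherwise $\phi$ takes finitely many values and is zero too.

Let $(\phi_i,\delta_i)$ be the solution for the unit vector $\by=\be_i$, and let $(\phi_0,\delta_0)$ be the solution for $\by=(\bc,0)$. Put $\Omega=\{0\}\cup\{\omega^j:0\le j<2nd\}$. Its span over $\F_p$ has dimension $2nd$, and the kernel of $\delta_i$ has dimension at most $ne$. Since $e<d$, we get $|\delta_i(\Omega)|>d$.

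\emph{Step 2: finding $\Lambda$.} Solve the linear system
\begin{equation}\label{eq:lin}
E(\phi_i(s))=P_i(\delta_i(s))+\Lambda'(\phi_i(s))\qquad(1\le i\le n,\ s\in\Omega+\Omega).
\end{equation}
The unknowns are a standard additive $\Lambda'$ of degree at most $d$, and univariate polynomials $P_i$ of degree at most $d$ that are required to be constant for $i>m$. One solution is $\Lambda'=\Lambda$, with $P_i(t)=P(t\be_i)$ for $i\le m$ and $P_i=P(0)$ for $i>m$. To see that $\Lambda'$ is unique, we take a solution of the homogeneous system and show that $\Lambda'=0$.

Setting $s=0$ gives $P_i(0)=0$, so $P_i=0$ for $i>m$. As $\Lambda'\circ\phi_i$ and $\delta_i$ are additive, $P_i(t+t')-P_i(t)-P_i(t')$ vanishes on $\delta_i(\Omega)\times\delta_i(\Omega)$. Hence $P_i$ is additive. Now $P_i\circ\delta_i+\Lambda'\circ\phi_i$ is additive of degree at most $p^{ne+e}$, and it vanishes on an $\F_p$-space of dimension $2nd>ne+e$. So it is identically zero.

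The map $\Phi(s_1,\ldots,s_n)=\sum_i\phi_i(s_i)$ satisfies $\tilde L\circ\Phi=(\delta_1(s_1),\ldots,\delta_n(s_n))$, so its kernel is finite. Its image is then a closed subgroup of $\Kb^n$ of dimension $n$, that is, all of $\Kb^n$. Thus every $\bv\in G$ equals $\sum_i\phi_i(s_i)$ for some $s_i$, and $\delta_i(s_i)=L_i(\bv)=0$ for $i\le m$. It follows that $\Lambda'(\bv)=-\sum_iP_i(\delta_i(s_i))=0$. Since $\Lambda'$ is standard and vanishes on $G$, it is zero.

\emph{Step 3: finding $\gamma$.} The polynomial $P_0(t)=P(t\bc)$ has degree at most $d$, and $P_0(\delta_0(s))=E(\phi_0(s))-\Lambda(\phi_0(s))$. Interpolate it using $s\in\Omega$, and return $\gamma=P_0(1)$.

The curves are evaluated by repeated $p$-th powers, so their large degrees cause no difficulty. Steps 2 and 3 are linear in the values of $E$.
\end{proof}

\section{Equivalence Under Shifts in Every Characteristic}\label{sec:main}

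We now prove Theorem~\ref{thm:main}. The algorithm maintains a normal system, whose solution set in $\Kb^n$ we call $Z$. To \emph{impose} a list of conditions $E(\ba)=0$ means the following. Apply Lemma~\ref{lem:linearize} to each $E$, append the equations $\Lambda(\ba)=-\gamma$, and apply Lemma~\ref{lem:normal}. If there is no solution, return FAIL.

\begin{algorithm}[H]
\caption{Main Algorithm}\label{alg:main}
\KwIn{black boxes for $f$ and $g$, the bound $d$, and the set $\cH$.}
\KwOut{a normal system defining $\cS_{f,g}$, or FAIL if $\cS_{f,g}=\emptyset$.}
Start with the empty system.\\
\For{$k=d,d-1,\ldots,0$}{
Impose $E_{k,\bu}(\ba)=0$ for all $\bu\in\cH$, where $E_{k,\bu}(\ba)=H^k(T_\ba f-g)(\bu)$.}
Impose $f(\bu+\ba)-g(\bu)=0$ for all $\bu\in\cH$.\\
\Return the current system.
\end{algorithm}

\paragraph{Analysis with a Hitting Set:}
We claim that after iteration $k$ the set $Z$ is a coset of $G_k$ containing $Z_k$, and that the iteration fails only if $Z_k=\emptyset$. This holds initially, with $k=d+1$. Assume it for $k+1$, so that the kernel of the current system is $G_{k+1}$. For $\bv\in G_{k+1}$ we have $\deg\Delta_\bv f\le k$. Hence for \emph{every} $\ba$,
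\begin{equation}\label{eq:hom}
E_{k,\bu}(\ba+\bv)-E_{k,\bu}(\ba)=H^k(T_\ba\Delta_\bv f)(\bu)=H^k(\Delta_\bv f)(\bu).
\end{equation}
So Lemma~\ref{lem:linearize} applies to $E_{k,\bu}$, which we can evaluate by Lemma~\ref{lem:interp}.

The new solution set $Z'$ consists of the $\ba\in Z$ at which all the $E_{k,\bu}$ vanish, and it contains $Z_k$. Let $\ba\in Z'$. By \eqref{eq:hom}, $\ba+\bv\in Z'$ if and only if $\bv\in G_{k+1}$ and $H^k(\Delta_\bv f)$ vanishes on $\cH$. For $\bv\in G_{k+1}$, this polynomial is either zero or the leading form of $\Delta_\bv f$. By hypothesis (a), the condition is therefore equivalent to $\bv\in G_k$. This proves the claim.

After the loop, $Z$ is a coset of $G_0$ containing $\cS_{f,g}$. The polynomials in the last step are invariant under $G_0$, so Lemma~\ref{lem:linearize} applies again. By hypothesis (b), the resulting solution set is exactly $\cS_{f,g}$. A normal system has a solution and has at most $n$ equations, so the output is as stated. There are $d+2$ steps, each taking time $\poly(n,d,|\cH|)$.

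\paragraph{Finding a shift in $\F^n$:}
If $\F$ is finite, the system is linear over $\F_p$. If $\F$ is infinite and $p=0$ or $p>d$, it is linear over $\F=\K$. In both cases we can search for a point of $Z\cap\F^n$ right after the loop. If a shift exists, then $Z=\cS_{f,g}$ by Observation~\ref{obs:coset}. So we may test any one such point by PIT, instead of running the last step.

\paragraph{Analysis in the Randomized Case:}
Use a fresh random $\cH$ in each step. In iteration $k$, apply Lemma~\ref{lem:structure} to each coefficient of $H^k(T_\ba f)$, viewed as a polynomial in $\ba$. This shows that, on $G_{k+1}$, the map $\bv\mapsto H^k(\Delta_\bv f)$ is given by additive polynomials of degree at most $d$. Its values therefore lie in a space of dimension at most $n(e+1)$. In the last step, $T_\ba f-g$ is the same polynomial for all $\ba\in Z$. Lemma~\ref{lem:sample}, with error $\veps/(d+2)$, covers both situations.

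\paragraph{Analysis in the White-Box Case:}
In iteration $k$, let $(\Lambda_\bu,\gamma_\bu)$ be the output of Lemma~\ref{lem:linearize} for $E_{k,\bu}$. By the last sentence of that lemma, its coordinates are polynomials in $\bu$ of the form $H^k(\sum_i\mu_i(T_{\ba_i}f-g))$, with polynomially many known $\mu_i$ and $\ba_i$. They thus have explicit small circuits. Using white-box PIT, the procedure of \cite[Section 2.2]{DOS14} finds polynomially many points that hit their linear span. For every $\ba\in Z$, the polynomial $H^k(T_\ba f-g)$ lies in this span over $\Kb$. Taking these points as $\cH$ gives $Z'=Z_k$ by induction, and the last step is unnecessary. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Equivalence Under Shifts in Few Rounds}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. We may assume that a shift in $\F^n$ exists. Indeed, we return FAIL if we ever meet an inconsistent system, and we spend one last round testing the candidate at random points.

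\subsection{Large Characteristic}

We need a version for tuples of polynomials, on which all operators act coordinatewise.

\begin{prop}\label{prop:parallel}
Let $d\ge1$ and $|\F|\ge2d$, with $p=0$ or $p>d$. Let $f,g$ be $M$-tuples of polynomials of degree at most $d$, and suppose that $\{\ba\in\F^n:T_\ba f=g\}$ is nonempty. This affine space can be computed, with probability $1-\veps$, in time $\poly(n,M,d,\log(1/\veps))$ and $2\lfloor\log_2d\rfloor+1$ rounds of queries in $\F^n$.
\end{prop}

\begin{proof}
A \emph{node} is a tuple $\nu=(j;W_1,\ldots,W_r)$, where $j\ge0$ and the $W_i$ are subspaces of $\F^n$. Let $\cA_\nu$ be the span of the operators
\[\D_{\bu_1}\cdots\D_{\bu_j}\D_{\bv_1}\cdots\D_{\bv_r}\qquad(\bu_i\in\F^n,\ \bv_i\in W_i),\]
and put
\[W_\nu=\{\bv:\D_\bv Af=0\ \ \forall A\in\cA_\nu\},\qquad Z_\nu=\{\ba:T_\ba Af=Ag\ \ \forall A\in\cA_\nu\}.\]
The set $Z_\nu$ contains every shift. By Observation~\ref{obs:taylor}, it is a coset of $W_\nu$.

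\emph{The tree.} Let $d_t=\lfloor d/2^t\rfloor$. We build a binary tree of depth $\lfloor\log_2d\rfloor$ in which every node of depth $t$ satisfies
\begin{equation}\label{eq:inv}
\deg Af\le d_t\ \text{ for all }A\in\cA_\nu,\qquad j+r+d_t\le d,\qquad r\le t.
\end{equation}
The root has $j=r=0$, so its set $Z_\nu$ is the required output. If $d_t\ge2$, put $k=\lceil d_t/2\rceil$ and give $\nu$ the two children
\[\nu'=(j+k;W_1,\ldots,W_r),\qquad \nu''=(j;W_1,\ldots,W_r,W_{\nu'}).\]
The degrees at $\nu'$ are at most $d_t-k=d_{t+1}$. If $\bv\in W_{\nu'}$ and $A\in\cA_\nu$, then all derivatives of $\D_\bv Af$ of order $k$ vanish. So the degrees at $\nu''$ are at most $k-1\le d_{t+1}$. The other two conditions in \eqref{eq:inv} are immediate.

\emph{Combining the children.} If $\nu$ is a leaf, put $Y=\F^n$. Otherwise put $Y=Z_{\nu'}\cap Z_{\nu''}$. In both cases $Z_\nu\subseteq Y$, since the operators of the children are combinations of multiples of those of $\nu$. Write $Y=\ba_0+U$ with $U$ a subspace. We claim that
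\[\D_\bb^2Af=0\qquad\text{for all }\bb\in U,\ A\in\cA_\nu .\]
At a leaf this holds because $\deg Af\le1$. Otherwise $U=W_{\nu'}\cap W_{\nu''}$. From $\bb\in W_{\nu'}$ we get $\D_\bb A\in\cA_{\nu''}$, and then $\bb\in W_{\nu''}$ gives $\D_\bb\D_\bb Af=0$. By the claim, the Taylor expansion in direction $\bb$ stops after the linear term. So $Z_\nu$ consists of the points $\ba_0+\bb$ with $\bb\in U$ and
\begin{equation}\label{eq:newton}
\D_\bb AT_{\ba_0}f\equiv A(g-T_{\ba_0}f)\qquad\text{for all }A\in\cA_\nu .
\end{equation}

\emph{The algorithm.} First build the tree from the root down, computing the spaces $W_{\nu'}$ for one level in each round. Then compute the sets $Z_\nu$ from the leaves up, again one level in each round.

It remains to show that one round suffices for each task. The conditions defining $W_{\nu'}$ and the conditions \eqref{eq:newton} are linear in the unknown vector. Since $j!\ne0$, polarization lets us restrict to operators $\D_\bu^j\D_{\bv_1}\cdots\D_{\bv_r}$. Regard $\bu$, $\bx$ and the coordinates of each $\bv_i$ in a basis of $W_i$ as variables. Each task then becomes one identity $\sum_{i\le n}b_iP_i\equiv P_0$ between tuples of polynomials of degree at most $d$. By Lemma~\ref{lem:interp}, these can be evaluated with $O(2^rd^2)=O(d^3)$ queries each. By Lemma~\ref{lem:sample}, one round gives an equivalent linear system. The tree has fewer than $2d$ nodes, so the total time is polynomial and a union bound controls the error.
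\end{proof}

This proves the first part of Theorem~\ref{thm:upper} when $|\F|\ge2d$. Any field not yet covered by the theorem's first part, or by its second part, is finite with $p\le2d$.

\subsection{Finite Fields of Small Characteristic}

Let $\F$ be finite with $p\le2d$, and put $\tau=\lfloor p/2\rfloor$. In this subsection $G_k$ and $Z_k$ denote the points of these sets in $\F^n$. They are a linear and an affine space over $\F_p$. Since a shift exists, $Z_d=\F^n$. We show how to pass from $Z_k$ to $Z_{k'}$, where $k'=\max(k-\tau,0)$, by one call to Proposition~\ref{prop:parallel} over the field $\F_p$ with degree bound $\tau$. Note that $\tau<p$ and $|\F_p|\ge2\tau$.

Write $Z_k=\ba+G_k$, let $\bv_1,\ldots,\bv_N$ be a basis of $G_k$ over $\F_p$, and set $\bv(\bw)=\sum_iw_i\bv_i$ for $\bw\in\F_p^N$. Choose $O(n\log|\F|+\log(d/\veps))$ random points $\bu\in\K^n$. Let $\pi(h)$ list the $\F_p$-coordinates of all the values $H^j(h)(\bu)$ with $k'\le j\le d$. The map $\pi$ is linear over $\F_p$ and vanishes on polynomials of degree less than $k'$. By the Schwartz--Zippel lemma and a union bound over $\F^n$, we may assume that
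\begin{equation}\label{eq:pi}
\pi(T_{\ba'}f-g)=0\iff\ba'\in Z_{k'}\qquad\text{for all }\ba'\in\F^n .
\end{equation}
Define
\[\Phi(\bw)=\pi(T_{\bv(\bw)}T_\ba f),\qquad\Psi(\bw)=\pi(T_{\bv(\bw)}g).\]
Each can be evaluated with one round of queries to $f$ or $g$.

We claim that $\Phi$ and $\Psi$ are tuples of polynomials of degree at most $\tau$. Indeed,
\[T_{\bv(\bw)}=\prod_i(1+\Delta_{\bv_i})^{w_i}=\sum_{\alpha\in\{0,\ldots,p-1\}^N}\ \prod_i\binom{w_i}{\alpha_i}\Delta_{\bv_i}^{\alpha_i},\]
and $\binom{w_i}{\alpha_i}$ is a polynomial of degree $\alpha_i$ over $\F_p$. Apply a term with $\sum_i\alpha_i>\tau$ to any shift of $f$. The first difference leaves degree less than $k$, and each further one lowers the degree. So the result has degree less than $k-\tau$, and $\pi$ kills it. Both $T_\ba f$ and $g$ are shifts of $f$, which proves the claim.

Finally, $\Phi(\bw+\bb)\equiv\Psi(\bw)$ if and only if $\ba+\bv(\bb)\in Z_{k'}$. The forward direction follows from \eqref{eq:pi} by setting $\bw=0$. Conversely, if $\ba+\bv(\bb)\in Z_{k'}$ then the two sides agree on $\F_p^N$, and hence formally, as $\tau<p$.

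So Proposition~\ref{prop:parallel} yields $Z_{k'}$ in $O(\log p)$ rounds. After $\lceil d/\tau\rceil$ such phases we reach $Z_0$, using $O(\log d+\frac dp\log p)$ rounds in all. In both subsections, the work between rounds consists of interpolation and linear algebra of polynomial size, which have polylogarithmic depth. This proves Theorem~\ref{thm:upper}.\qed

\section{Lower Bounds on the Number of Rounds}\label{sec:lower}

Here $\F$ is finite and $R=\F[\bx]$. We let each query reveal the values of both $f$ and $g$. The polynomials in $R$ that vanish on a set of points of total cost at most $Q$ form an ideal $I$ of codimension at most $Q$. Knowing the answers at these points is the same as knowing $(f,g)$ modulo $I$. Our hard inputs use at most $d$ variables. Unused variables can be ignored, so we let $n$ be the number of variables used.

\subsection{Separating a Query Set from its Shift}

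\begin{lem}[Separation Lemma]\label{lem:sep}
Let $I\subseteq\F[y_1,\ldots,y_m]$ be an ideal of codimension at most $Q$. Let $1\le\kappa\le m$ and $N=\sum_{i\le\kappa}\binom mi$. For all but a $2Q/\sqrt N$ fraction of the vectors $\bv\in\F_p^m$, there is a polynomial $\chi$ of degree at most $\kappa$ with
\[\chi\equiv1\pmod I\qquad\text{and}\qquad T_\bv\chi\equiv0\pmod I.\]
\end{lem}
\begin{proof}
Let $V$ be the space of polynomials of degree at most $\kappa$. For a linear functional $B$ on $V$, write $B^\bv=B\circ T_{-\bv}$. Note that $B^\bv(1)=B(1)$.

We first show that if $B(1)=1$ and $Y$ is any space of functionals, then
\begin{equation}\label{eq:spread}
\Pr_\bv[B^\bv\in Y]\le\dim Y/N .
\end{equation}
For a set $A\subseteq[m]$ of size at most $\kappa$, let $\Delta^A=\prod_{i\in A}\Delta_{\be_i}$, $\by^A=\prod_{i\in A}y_i$ and $\be_A=\sum_{i\in A}\be_i$. Then $\Delta^A\by^{A'}$ is $0$ if $A\not\subseteq A'$ and is $1$ if $A=A'$. So the $N$ functionals $B\circ\Delta^A$ are linearly independent. They lie in the span of the $N$ functionals $B^{-\be_A}$, which are therefore independent as well. Applying this to $B^\bw$, we see that for every $\bw$ at most $\dim Y$ of the functionals $B^{\bw-\be_A}$ lie in $Y$. Averaging over $\bw$ gives \eqref{eq:spread}.

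Let $U$ be the space of functionals that vanish on $V\cap I$, so that $\dim U\le Q$. Call $\bv$ \emph{bad} if no $\chi$ exists for it. Then $1\notin(V\cap I)+T_{-\bv}(V\cap I)$. Hence there is a functional $B_\bv$ with $B_\bv(1)=1$ and
\begin{equation}\label{eq:bad}
B_\bv\in U,\qquad(B_\bv)^\bv\in U .
\end{equation}
For the other $\bv$ set $B_\bv=0$, so that \eqref{eq:bad} always holds.

Let $s=\lfloor\sqrt N\rfloor$, and choose $\bu,\bv,\bw_1,\ldots,\bw_s\in\F_p^m$ independently and uniformly. The space $Y=\sum_iU^{-\bw_i}$ has dimension at most $sQ$ and depends only on the $\bw_i$. By \eqref{eq:bad}, $(B_{\bv+\bw_i})^\bv\in Y$ for every $i$.

The vectors $\bu,\bv+\bw_1,\ldots,\bv+\bw_s$ are independent and uniform. Among any $s+1$ elements of $U$, at most $Q$ lie outside the span of the others. By symmetry, $B_\bu$ is in the span of the $B_{\bv+\bw_i}$, and hence $(B_\bu)^\bv\in Y$, except with probability $Q/(s+1)$. On the other hand, fix a bad $\bu$ and all the $\bw_i$. By \eqref{eq:spread}, $(B_\bu)^\bv\in Y$ with probability at most $sQ/N$. Therefore
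\[\Pr[\bu\text{ is bad}]\le\frac Q{s+1}+\frac{sQ}N\le\frac{2Q}{\sqrt N}.\qedhere\]
\end{proof}

We will apply the lemma to the intersection of an ideal of $R$ with the subring generated by $m$ independent linear forms. Taking this intersection does not increase the codimension.

\subsection{A Hybrid Argument}

\begin{lem}\label{lem:hybrid}
Let a secret $\sigma$ and inputs $X_0,\ldots,X_{r+1}$, each a pair of polynomials, be jointly distributed. Suppose that for each $t\in[r]$ some pairs $(\sigma,I)$ are declared \emph{$t$-good}, in such a way that for every ideal $I$ of codimension at most $Q$:
\begin{enumerate}[(i)]
\item given any value of $X_{t-1}$, the pair $(\sigma,I)$ is $t$-good with probability at least $1-\delta$;
\item given any $\sigma$ for which $(\sigma,I)$ is $t$-good, the distribution of $X_j$ modulo $I$ is the same for all $j\ge t$.
\end{enumerate}
Then an algorithm with $r$ rounds and cost at most $Q$ accepts $X_r$ and $X_{r+1}$ with probabilities that differ by at most $r\delta$.
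\end{lem}
\begin{proof}
Fix the coins of the algorithm. Let $\mathrm{View}_t(j)$ consist of $\sigma$ and the answers in the first $t$ rounds on input $X_j$. We show by induction on $t$ that $\mathrm{View}_t(j)$ and $\mathrm{View}_t(t)$ have statistical distance at most $t\delta$ for all $j\ge t$. The case $t=0$ is trivial, and the case $t=r$ is the lemma.

Let $I_t$ be the ideal of all the points queried in the first $t$ rounds. It is determined by the answers in the first $t-1$ rounds. On input $X_{t-1}$, the pair $(\sigma,I_t)$ fails to be $t$-good with probability at most $\delta$, by (i). By the induction hypothesis, on input $X_t$ it fails with probability at most $t\delta$.

A possible value of the view after $t$ rounds determines $\sigma$ and $I_t$. It occurs exactly when the secret is $\sigma$ and the input has a specified residue modulo $I_t$. By (ii), every value for which $(\sigma,I_t)$ is $t$-good is equally likely under $X_j$ and $X_t$. So the two distributions agree outside a set of mass at most $t\delta$.
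\end{proof}

In both constructions below, one of $X_r,X_{r+1}$ always has a shift. The other has the form $(f,g'+\theta)$, where $\theta$ is independent of $(f,g')$ and uniform in a space of dimension $\binom{n+2}2$, with $n\ge2$. As $f$ has at most $|\F|^n$ shifts, this input has a shift with probability at most $1/16$. An algorithm that is correct with probability $2/3$ thus has an advantage greater than $1/4$. So if $r\delta\le1/10$, more than $r$ rounds are needed.

\subsection{Every Characteristic}

\begin{prop}\label{prop:log}
Let $C\ge1$ be an integer and let $d$ be large enough in terms of $C$. An algorithm for SET of cost at most $Q=d^C$ needs more than $r=\lfloor\log_{2C+4}(d/2)\rfloor$ rounds.
\end{prop}
\begin{proof}
Let $\kappa=2C+3$. Use $r$ blocks of $m=\lfloor d/r\rfloor$ variables, and give the variables of block $t$ the weight $w_t=(\kappa+1)^{t-1}$. Let $V$ be the space of polynomials of weighted degree at most $d$. Choose independently and uniformly $f\in V$, a vector $\ba\in\F_p^n$, and a polynomial $\theta$ of ordinary degree at most $2$. Let $\ba^{(t)}$ agree with $\ba$ on the first $t$ blocks and be zero elsewhere. Set $\sigma=(\ba,\theta)$ and
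\[X_t=(f,T_{\ba^{(t)}}f)\quad(0\le t\le r),\qquad X_{r+1}=(f,T_\ba f+\theta).\]

Call $(\sigma,I)$ $t$-good if some $\psi$ of degree at most $\kappa$ in the variables of block $t$ has $\psi\equiv0$ and $T_\ba\psi\equiv1$ modulo $I$. Block $t$ of $\ba$ is independent of $X_{t-1}$. So Lemma~\ref{lem:sep}, with $\psi=1-\chi$, gives (i) with $\delta=2Q\binom m\kappa^{-1/2}$. For large $d$ we have $\binom m\kappa\ge d^{2C+2}$, and hence $r\delta\le2r/d\le1/10$.

For (ii), fix $\sigma$, $\psi$ and $j\ge t$, and write $T=T_{\ba^{(t)}}$. The second polynomial of $X_j$ is $T(f+\Delta_\bu f+\theta')$, where $\bu$ is supported on the blocks after $t$ and $\theta'$ is either $0$ or $T^{-1}\theta$. Put
\[f'=f+\psi\cdot(\Delta_\bu f+\theta').\]
Since $\psi\equiv0$ and $T\psi\equiv1$, we have $X_j\equiv(f',Tf')$ modulo $I$.

The operator $\Delta_\bu$ lowers the weighted degree by at least $(\kappa+1)w_t$, and multiplication by $\psi$ raises it by at most $\kappa w_t$. So $h\mapsto\psi\Delta_\bu h$ is a nilpotent map of $V$ to itself. Also $\psi\theta'\in V$, because $(\kappa+2)w_r\le2(\kappa+1)^r\le d$. Thus $f\mapsto f'$ is a bijection of $V$, and $(f',Tf')$ is distributed as $X_t$. Lemma~\ref{lem:hybrid} completes the proof.
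\end{proof}

\subsection{Small Characteristic}

\begin{prop}\label{prop:linear}
Let $Q\ge1$ and $m=2\lceil\log_2(40d^3Q)\rceil$. An algorithm for SET of cost at most $Q$ needs more than
\[r=\Big\lfloor\frac{d-2p-1}{(p-1)m^2}\Big\rfloor\]
rounds.
\end{prop}
\begin{proof}
Assume $r\ge1$, so that $p\le d$, and use $n=(r+1)m\le d$ variables. Choose a uniformly random basis $\bb_1,\ldots,\bb_n$ of $\F_p^n$, and let $B_i$ be the $\F_p$-span of its first $i$ vectors. Write $R(B,D)$ for the space of polynomials of degree at most $D$ that are invariant under the group $B$. For $0\le k\le r+1$ put
\[n_k=(r+1-k)m,\qquad\Gamma_k=B_{n_k},\qquad V_k=R\big(\Gamma_k,\ 2p+1+(p-1)m\,n_k\big).\]
Thus $\F_p^n=\Gamma_0\supset\Gamma_1\supset\cdots\supset\Gamma_{r+1}=0$, and the polynomials in $V_1,\ldots,V_{r+1}$ have degree at most $d$.

Let $\theta$ be a uniformly random polynomial of degree at most $2$ in $x_1^p-x_1,\ldots,x_n^p-x_n$. It is invariant under $\F_p^n$. The secret $\sigma$ consists of $\theta$ and the basis. Given $\sigma$, choose $h_k\in V_k$ uniformly and independently for $1\le k\le r$. Let $h_{r+1}=\ell\theta\in V_{r+1}$, where $\ell$ is the linear form that is $1$ on $\bb_1$ and $0$ on the other basis vectors. Set
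\[f_t=h_1+\cdots+h_t,\qquad X_t=(f_t,f_t+\theta)\qquad(0\le t\le r+1).\]
The vector $\bb_1$ fixes $h_1,\ldots,h_r$, and $\Delta_{\bb_1}h_{r+1}=\theta$. So $\bb_1$ is a shift for $X_{r+1}$. In $X_r$, the polynomial $\theta$ is independent of $f_r$.

Call $(\sigma,I)$ $t$-good if
\begin{equation}\label{eq:mask}
R(B_{i-1},D)\subseteq R(B_i,D+(p-1)m)+I\qquad\text{for all $D$ and all }1\le i\le n_t .
\end{equation}
In that case, $m$ applications of \eqref{eq:mask} give $V_{k+1}\subseteq V_k+I$ for each $t\le k\le r$. Hence $h_{t+1}+\cdots+h_j\in V_t+I$ for every $j\ge t$. Adding this sum to the independent uniform element $h_t\in V_t$ does not change the distribution of $h_t$ modulo $I$. This proves (ii).

For (i), condition on $\theta$, on $\Gamma_1,\ldots,\Gamma_{t-1}$ and on $h_1,\ldots,h_{t-1}$. These determine $X_{t-1}$, and they leave $\bb_1,\ldots,\bb_{n_{t-1}}$ a uniformly random basis of $\Gamma_{t-1}$. Fix $i\le n_t$ and condition also on $\bb_1,\ldots,\bb_{i-1}$. The quotient $\Gamma_{t-1}/B_{i-1}$ has dimension greater than $m$. So there are linear forms $y_1,\ldots,y_m$ over $\F_p$ that vanish on $B_{i-1}$ and are independent on $\Gamma_{t-1}$.

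For uniform $\bv\in\Gamma_{t-1}$ and each $c\in\F_p^*$, the values of these forms at $c\bv$ are uniform in $\F_p^m$. The vector $\bb_i$ is uniform on $\Gamma_{t-1}\setminus B_{i-1}$, which is at least half of $\Gamma_{t-1}$. Apply Lemma~\ref{lem:sep} with $\kappa=m$ and $N=2^m$. Except with probability $4pQ2^{-m/2}$, for every $c\in\F_p^*$ we obtain $\chi_c\in\F[\by]$ of degree at most $m$ with $\chi_c\equiv1$ and $T_{c\bb_i}\chi_c\equiv0$ modulo $I$. The product $\chi=\prod_c\chi_c$ is invariant under $B_{i-1}$ and has degree at most $(p-1)m$. For $h\in R(B_{i-1},D)$, the polynomial
\[\sum_{c\in\F_p}T_{c\bb_i}(h\chi)\]
lies in $R(B_i,D+(p-1)m)$. It is congruent to $h$ modulo $I$, since every term with $c\ne0$ is in $I$. This is \eqref{eq:mask} for the index $i$.

A union bound over $i$ gives (i) with $\delta=4npQ2^{-m/2}$. Then $r\delta\le4d^3Q2^{-m/2}\le1/10$, and Lemma~\ref{lem:hybrid} applies.
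\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Proposition~\ref{prop:log} gives $\Omega(\log d)$ rounds. This is the larger of the two terms when $d<5p$. When $d\ge5p$, Proposition~\ref{prop:linear} with $Q=d^C$ gives $\Omega(d/(p\log^2d))$ rounds.
\end{proof}

\section{Conclusion and Open Questions}

SET reduces to PIT in every characteristic, up to the unavoidable step of solving additive equations. What the characteristic governs is the number of rounds, which for finite fields is $1+d/p$ up to polylogarithmic factors.

Several questions remain open. We have not closed the polylogarithmic gap in small characteristic. Over $\F_2$, for example, the number of rounds lies between $\Omega(d/\log^2d)$ and $O(d)$. Our lower bounds are proved for finite fields only, and they use random polynomials, which do not have small circuits. They do not decide whether SET for low degree circuits over $\F_2$ is in $\mathsf{RNC}$. Over the rationals we count field operations and do not bound bit lengths. Finally, it would be interesting to know whether SET for general circuits can be solved in time polynomial in $\log d$, as it can for sparse polynomials \cite{BDDJ26}.

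\begin{thebibliography}{BDDJ26}

\bibitem[AW09]{AW09} S. Aaronson and A. Wigderson. Algebrization: a new barrier in complexity theory. \emph{ACM Trans. Comput. Theory}, 1(1), 2009.

\bibitem[BDDJ26]{BDDJ26} M. Bl\"aser, P. Dutta, S. Dutta and G. Jindal. Deterministic shift equivalence testing for sparse polynomials. arXiv:2610.27168, 2026.

\bibitem[BGH82]{BGH82} A. Borodin, J. von zur Gathen and J. Hopcroft. Fast parallel matrix and GCD computations. \emph{Information and Control}, 52, 1982.

\bibitem[BHM10]{BHM10} J. Berthomieu, P. Hivert and H. Mourtada. Computing Hironaka's invariants: ridge and directrix. \emph{Contemporary Mathematics}, 521, 2010.

\bibitem[CDF22]{CDF22} S. Chen, L. Du and H. Fang. Symbolic summation of multivariate rational functions. arXiv:2204.06968, 2022.

\bibitem[CGS22]{CGS22} S. Chillara, C. Grichener and A. Shpilka. On hardness of testing equivalence to sparse polynomials under shifts. arXiv:2207.10588, 2022.

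\bibitem[DOS14]{DOS14} Z. Dvir, R. Oliveira and A. Shpilka. Testing equivalence of polynomials under shifts. In \emph{ICALP}, 2014. arXiv:1401.3714.

\bibitem[Gir72]{Gir72} J. Giraud. \emph{\'Etude locale des singularit\'es}. Publications Math\'ematiques d'Orsay, 1972.

\bibitem[Gri97]{Gri97} D. Grigoriev. Testing shift-equivalence of polynomials by deterministic, probabilistic and quantum machines. \emph{Theoret. Comput. Sci.}, 180, 1997.

\bibitem[Kay12]{Kay12} N. Kayal. Affine projections of polynomials. In \emph{STOC}, 2012.

\bibitem[Luk92]{Luk92} E. M. Luks. Computing in solvable matrix groups. In \emph{FOCS}, 1992.

\bibitem[MRK88]{MRK88} G. L. Miller, V. Ramachandran and E. Kaltofen. Efficient parallel evaluation of straight-line code and arithmetic circuits. \emph{SIAM J. Comput.}, 17, 1988.

\bibitem[Mul87]{Mul87} K. Mulmuley. A fast parallel algorithm to compute the rank of a matrix over an arbitrary field. \emph{Combinatorica}, 7, 1987.

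\bibitem[NW15]{NW15} Z. Nie and A. Y. Wang. Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry. \emph{J. Combin. Theory Ser. A}, 134, 2015.

\bibitem[Ore33]{Ore33} O. Ore. On a special class of polynomials. \emph{Trans. Amer. Math. Soc.}, 35, 1933.

\bibitem[Pat08]{Pat08} J. Patarin. The ``coefficients H'' technique. In \emph{Selected Areas in Cryptography}, 2008.

\bibitem[RW22]{RW22} L. Reis and Q. Wang. The additive index of polynomials over finite fields. \emph{Finite Fields Appl.}, 79, 2022.

\bibitem[Sch80]{Sch80} J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM}, 27, 1980.

\bibitem[Sho90]{Sho90} V. Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Math. Comp.}, 54, 1990.

\bibitem[Zip79]{Zip79} R. Zippel. Probabilistic algorithms for sparse polynomials. In \emph{EUROSAM}, 1979.

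\end{thebibliography}

\end{document}
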